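# Normalized solutions of the mass supercritical Nonlinear Schrödinger Equation in exterior domains via variational methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We look for positive solutions with prescribed $L^2$ norm of
$$-\Delta u+\lambda u=u^{p-1},\qquad u\in H^1_0(\Omega),$$
where $\Omega\subset\mathbb R^N$ is an exterior domain and $2+\frac4N<p<2^*$. Existence was known for small obstacles or large masses. By a min-max argument we find a solution for every mass and every smooth obstacle if $N=2,3,4$, and for every mass and every smooth star-shaped obstacle in any dimension $N\ge2$.

## 1. Introduction

Standing waves of given mass for the Nonlinear Schrödinger Equation outside an obstacle are described by the problem
$$-\Delta u+\lambda u=u^{p-1},\quad u>0\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega),\qquad \int_\Omega u^2=\rho^2. \tag{1.1}$$
Here $N\ge2$, the number $\rho>0$ is given, and the frequency $\lambda$ is an unknown. We are interested in the mass supercritical range
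$$2+\tfrac4N<p<2^*,$$
where $2^*=\frac{2N}{N-2}$ if $N\geq 3$ and $2^*=\infty$ if $N=2$.

When $\lambda>0$ is prescribed instead of $\rho$, the theory is classical. There is no ground state, but Benci and Cerami [BC] found a positive solution for small obstacles, and Bahri and Lions [BLi] removed the restriction on the size. Those results do not tell which masses are attained.

Solutions of (1.1) are critical points of
$$E(u)=\frac12\int|\nabla u|^2-\frac1p\int (u^+)^p$$
on the sphere $\|u\|_2=\rho$. For $p<2+\frac4N$ this functional is bounded from below, and the problem was treated in [ZZ] and, for all obstacles and masses, by Lancelotti and Molle [LM]. For $p>2+\frac4N$ it is unbounded, and the usual methods [J, BMRV] rely on dilations, which do not preserve $\Omega$. The study of exterior domains in this range was proposed in [MRV].

The closest result to ours is due to Appolloni and Molle [AM]. They solve (1.1) if $\rho$ is fixed and the obstacle lies in a small ball, or if $\Omega$ is fixed and $\rho$ is large. In both regimes the obstacle is small compared with the soliton of mass $\rho^2$. Radial solutions outside a ball are studied in [SH], and a nonlinearity with a decaying weight is considered, for small masses, in [CL]. To our knowledge, the existence of a solution for a given obstacle and an arbitrary mass has remained open.

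Our aim is to answer this question. We always assume:

**(Ω0)** $\Omega$ is a connected open set with smooth boundary, and $K=\mathbb R^N\setminus\Omega$ is compact with non-empty interior.

We also consider the following two conditions:

**(Ω1)** $N\in\{2,3,4\}$;

**(Ω2)** $K$ is star-shaped.

Let $e_k$ be the total energy of $k$ equal solitons of $\mathbb R^N$ which share the mass $\rho^2$; see (2.4). We shall prove:

**Theorem 1.1.** *Let $2+\frac4N<p<2^*$, and assume (Ω0) and one of (Ω1), (Ω2). Then for every $\rho>0$ problem (1.1) has a solution $(\lambda,u)$ with $\lambda>0$ and $e_1<E(u)<e_2$.*

In the remaining cases there is only one possible obstruction.

**Theorem 1.2.** *Let $2+\frac4N<p<2^*$, assume (Ω0), and let $\rho>0$. Then either the conclusion of Theorem 1.1 holds for this $\rho$, or $-\Delta u=u^{p-1}$ has a positive solution in $H^1_0(\Omega)$ with $\|u\|_2\le\rho$. The first alternative holds for all sufficiently small $\rho$.*

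Our min-max scheme comes from the work of d'Avenia, Pomponio and Ruiz [DPR] on semiclassical states. They deform a cone of test functions and use the Brouwer degree to find, inside each deformation, a connected set of functions with zero barycentre. This bounds the min-max value from below. The same scheme appears on the $L^2$ sphere in [BMRV], and the linking in [AM] is of this type.

Two new difficulties arise when the obstacle is not small. First, a single soliton cannot cross it at a controlled energy. We therefore use pairs of solitons which exchange mass around the obstacle, as Bahri and Li [BL] and [BLi, LM] do, and we let their common frequency vary. This puts the min-max value in $(e_1,e_2)$.

The second difficulty is the main one. Approximate solutions might split into a nontrivial solution in $\Omega$ plus solitons at infinity. For fixed $\lambda$ this is excluded by comparing energies. Here $\lambda$ is unknown, and that comparison does not exclude splitting in $(e_1,e_2)$. We work instead with exact solutions in $\Omega\cap B_R$ and show by moving planes that, if their weak limit is not zero, no soliton can escape. The point is that the nontrivial limit supplies the boundary inequality which allows the reflected caps to pass over the obstacle.

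Several other tools are borrowed. Expanding domains were used for normalized solutions in [BQZ], a nonlocal truncation in [JL], and moving planes as a source of compactness in [FLN]. The control of the frequency by the Morse index follows the ideas of [EP, PV, BCJS, AM], and the use of the frequency as a min-max variable is related to [HT].

Section 2 introduces a truncated problem and recalls some facts on the limit problem. Section 3 contains the min-max argument, whose central estimate is Proposition 3.3. In Section 4 we let $R\to\infty$ and prove the theorems. The Appendix contains an a priori estimate and two comments.

## 2. Preliminaries

We write $B_r=B(0,r)$ and $\|\cdot\|_s$ for the $L^s$ norm. Functions are extended by zero outside their domain. We fix $r_0\ge1$ with $K\subset B_{r_0}$, and for $R\ge 2r_0$ we set
$$\Omega_R=\Omega\cap B_R,\qquad S=\{u\in H^1_0(\Omega):\|u\|_2=\rho\},\qquad S_R=S\cap H^1_0(\Omega_R).$$
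We also put
$$G(u)=\frac1p\int(u^+)^p,\qquad \sigma=\frac{p}{p-2}-\frac N2,\qquad q=\frac{N(p-2)}2 .$$
Our range of $p$ means that $0<\sigma<1$, or equivalently $2<q<p$. The letters $c,C$ denote positive constants.

### 2.1. The truncated problem

Consider the equation
$$-\Delta u+\lambda u=(u^+)^{p-1},\qquad u\in H^1_0(\Omega_R). \tag{2.1}$$
By the *index* of a solution we mean the maximal dimension of a subspace of $H_0^1(\Omega_R)$ on which
$$Q(\phi)=\int|\nabla\phi|^2+\lambda\phi^2-(p-1)(u^+)^{p-2}\phi^2$$
is negative definite. The following estimate is proved in the Appendix.

**Proposition 2.1.** *Let $R\ge2r_0$, $\lambda\ge-1$, and let $u$ solve (2.1) with $\|u\|_2\le\rho$. Then:*

*(i) $\|u\|_\infty\le C(1+|\lambda|)^{1/(p-2)}$;*

*(ii) if $\lambda\ge1$ and $u$ has index at most $N+3$, then $\|u\|_2^2\le C\lambda^{\sigma-1}$.*

*The constants depend only on $N$, $p$, $\Omega$ and an upper bound for $\rho$.*

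Fix a smooth function $\xi$ with $0\le\xi'\le1$, $\xi(t)=t$ for $t\le1$ and $\xi'(t)=0$ for $t\ge2$. For $T>0$ define
$$\tilde E(u)=\frac12\|\nabla u\|_2^2-T\,\xi\big(G(u)/T\big).$$
Then $\tilde E\ge E$, with equality if $G(u)\le T$. The functional $\tilde E$ is $C^2$ and coercive on the complete smooth Hilbert manifold $S_R$. Since $H^1_0(\Omega_R)$ embeds compactly in $L^2$ and $L^p$, it satisfies the Palais–Smale condition, and its Hessian at a critical point is a Fredholm operator.

The next result shows that the truncation does not affect the critical points we shall find.

**Proposition 2.2.** *There exist $T_0,R_1,C>0$ with the following property. Let $T\ge T_0$, $R\ge R_1$, and let $u$ be a critical point of $\tilde E|_{S_R}$ with $\tilde E(u)>0$ and Morse index at most $N+1$. Then $\tilde E(u)=E(u)$, $u$ solves (2.1), and*
$$-CR^{-2}\le\lambda\le C,\qquad \|u\|_{H^1}+\|u\|_\infty+\|\nabla u\|_\infty\le C. \tag{2.2}$$

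*Proof.* We have $-\Delta u+\lambda u=\theta(u^+)^{p-1}$, with $\theta=\xi'(G(u)/T)\in[0,1]$. Let
$$Q_\theta(\phi)=\int|\nabla\phi|^2+\lambda\phi^2-(p-1)\theta(u^+)^{p-2}\phi^2 .$$
This form coincides with the constrained Hessian on the subspace $\{\int u\phi=\int(u^+)^{p-1}\phi=0\}$. Hence its index is at most $N+3$.

The annulus $\{R/2<|x|<R\}\subset\Omega_R$ contains a ball of radius $R/4$. Testing $Q_\theta$ with the first $N+4$ Dirichlet eigenfunctions of this ball gives $\lambda\ge-CR^{-2}$. We choose $R_1$ so that $\lambda\ge-1$.

Let $T\ge\rho^2$. We claim that $\theta\ge\frac1{2p}$. This is clear if $G(u)\le T$. Otherwise $\tilde E(u)>0$ gives $\|\nabla u\|_2^2>2T$, so that
$$p\,\theta\, G(u)=\|\nabla u\|_2^2+\lambda\rho^2\ge T .$$
Thus $\theta>0$, which forces $G(u)<2T$, and the claim follows.

Now $\hat u=\theta^{1/(p-2)}u$ solves (2.1), has index at most $N+3$, and satisfies $c\rho\le\|\hat u\|_2\le\rho$. Since $\sigma<1$, Proposition 2.1 gives first $\lambda\le C$ and then $\|u\|_\infty\le C$. Therefore $G(u)\le C_1$, with $C_1$ independent of $T$ and $R$.

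Taking $T_0>\max\{C_1,\rho^2\}$ we get $\theta=1$ and $\tilde E(u)=E(u)$. The other bounds follow from the equation and elliptic estimates, since the boundaries $\partial\Omega_R$ are uniformly smooth. ∎

### 2.2. The limit problem

Let $U$ be the positive radial solution of $-\Delta U+U=U^{p-1}$ in $H^1(\mathbb R^N)$, and let $U_\lambda(x)=\lambda^{1/(p-2)}U(\sqrt\lambda\,x)$. We use these known facts.

**(L1)** For $\lambda>0$, every positive solution of $-\Delta v+\lambda v=v^{p-1}$ in $H^1(\mathbb R^N)$ is a translate of $U_\lambda$. The function $U$ is radially decreasing and $U'/U\to-1$ at infinity, so that $|\nabla U|\le CU$ [GNN, K].

**(L2)** The equation $-\Delta v=v^{p-1}$ has no bounded positive solution in $\mathbb R^N$, nor in a half-space with zero boundary values [GS]. For $\lambda\ge0$, the equation $-\Delta v+\lambda v=v^{p-1}$ has no bounded positive solution in $H^1_0$ of a half-space [EL].

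Set $\Phi_\lambda(u)=E(u)+\frac\lambda2\|u\|_2^2$ and $m(\lambda)=\Phi_\lambda(U_\lambda)$. By scaling and the Pohozaev identity,
$$m(\lambda)=m(1)\lambda^\sigma=\max_{t\ge0}\Phi_\lambda(tU_\lambda),\qquad m'(\lambda)=\tfrac12\|U_\lambda\|_2^2. \tag{2.3}$$
For $k\ge1$ define
$$g_k(\lambda)=k\,m(\lambda)-\tfrac12\lambda\rho^2,\qquad e_k=\max_{\lambda>0}g_k(\lambda)=k^{\frac1{1-\sigma}}e_1>0. \tag{2.4}$$
Each $g_k$ is strictly concave and tends to $-\infty$ as $\lambda\to\infty$. Its maximum point is characterized by $k\|U_\lambda\|_2^2=\rho^2$, and at that point $e_k=kE(U_\lambda)$.

Let $Z$ be the function $U_\lambda$ with $\|Z\|_2=\rho$, and put $P(u)=\|\nabla u\|_2^2-qG(u)$. Then $P(Z)=0$ and
$$e_1=E(Z)=\Big(\frac12-\frac1q\Big)\|\nabla Z\|_2^2 .$$
We shall need the sharp Gagliardo–Nirenberg inequality [W] and the compactness of its optimizing sequences [Li], in the following form.

**(L3)** If $u\in H^1(\mathbb R^N)$ and $\|u\|_2=\rho$, then $G(u)\le G(Z)\,(\|\nabla u\|_2/\|\nabla Z\|_2)^q$. If $\|u_n\|_2=\rho$, $\|\nabla u_n\|_2\to\|\nabla Z\|_2$ and $G(u_n)\to G(Z)$, then along a subsequence $u_n-Z(\cdot-y_n)\to0$ in $H^1$ for some points $y_n$.

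Since $q>2$, the first assertion implies
$$\|u\|_2=\rho,\quad P(u)\le0\quad\Longrightarrow\quad\|\nabla u\|_2^2\ge\|\nabla Z\|_2^2>2e_1. \tag{2.5}$$

## 3. The min-max argument

In this section we solve (2.1) on $S_R$, at a level which stays in a compact subset of $(e_1,e_2)$ as $R\to\infty$.

The quotient $\|\nabla U_\lambda\|_2^2/\|U_\lambda\|_2^2$ is proportional to $\lambda$. So we can fix $0<\lambda_-<\lambda_+$ such that
$$\rho^2\frac{\|\nabla U_{\lambda_-}\|_2^2}{\|U_{\lambda_-}\|_2^2}<2e_1,\qquad g_2(\lambda_+)<0 .$$
Our parameter set is $\mathcal C=[\lambda_-,\lambda_+]\times\overline{B_1}\subset\mathbb R^{N+1}$.

Take a unit vector $\nu$ and a smooth function $0\le\varphi\le1$ which vanishes in $B_{r_0}$ and equals $1$ outside $B_{2r_0}$. For $D$ large and $|\omega|=1$ put
$$y_0=D\nu,\qquad y_\omega=D\nu+2D\omega .$$
These points are at distance $2D$ from each other, and at distance at least $D$ from the origin. For $z=r\omega\in\overline{B_1}$ define
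$$w=\max\{(1-r)U_\lambda(\cdot-y_0),\ rU_\lambda(\cdot-y_\omega)\},\qquad \gamma_D(\lambda,z)=\rho\,\frac{\varphi w}{\|\varphi w\|_2}.$$
For $r=0$ this does not depend on $\omega$, and $\gamma_D:\mathcal C\to S$ is continuous. We write
$$\gamma_D=\varphi v,\qquad v=\max\{v_0,v_1\},\qquad v_0=a_0U_\lambda(\cdot-y_0),\quad v_1=a_1U_\lambda(\cdot-y_\omega),$$
with $a_0,a_1\ge0$. We also set $\underline v=\min\{v_0,v_1\}$ and $\varepsilon=U_\lambda(D\nu)$.

All the following estimates are uniform on $\mathcal C$ as $D\to\infty$. Since the centres move away from each other and from the origin,
$$\|\gamma_D-v_0-v_1\|_{H^1}\to0,\qquad (a_0^2+a_1^2)\|U_\lambda\|_2^2\to\rho^2. \tag{3.1}$$
In particular $a_0$ and $a_1$ are bounded.

By (L1) we have $v+|\nabla v|\le C\varepsilon$ in $B_{2r_0}$, hence $\Phi_\lambda(\varphi v)\le\Phi_\lambda(v)+C\varepsilon^2$. Every point is at distance at least $D$ from one of the centres, so $\underline v\le C\varepsilon$ in $\mathbb R^N$. Thus $\Phi_\lambda(\underline v)\ge\frac\lambda4\int\underline v^2$ for $D$ large. Using the identity $\Phi_\lambda(v)+\Phi_\lambda(\underline v)=\Phi_\lambda(v_0)+\Phi_\lambda(v_1)$, we obtain
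$$E(\gamma_D)\le\Phi_\lambda(v_0)+\Phi_\lambda(v_1)-\frac\lambda2\rho^2-\frac\lambda4\int\underline v^2+C\varepsilon^2. \tag{3.2}$$

Finally, we introduce the barycentre
$$\beta(u)=\int\frac{x}{1+|x|}\,u^2 .$$
We call a continuous map $\eta:\mathcal C\to S$ *admissible* if:

(a) $\|\nabla\eta(\lambda_-,z)\|_2^2<2e_1$ for all $z$;

(b) $E(\eta(\lambda_+,z))<0$ for all $z$;

(c) $\beta(\eta(\lambda,z))\cdot z>0$ for all $\lambda$ and all $|z|=1$.

These conditions only involve $\eta|_{\partial\mathcal C}$.

**Proposition 3.1.** *For $D$ large, $\gamma_D$ is admissible. Moreover,*
$$\limsup_{D\to\infty}\ \max_{\partial\mathcal C}E\circ\gamma_D\le e_1 .$$

*Proof.* By (3.1), $\|\nabla\gamma_D\|_2^2\to\rho^2\|\nabla U_\lambda\|_2^2/\|U_\lambda\|_2^2$. This gives (a), and also $E(\gamma_D)<e_1$ at $\lambda=\lambda_-$.

By (2.3) and (3.2), $E(\gamma_D)\le g_2(\lambda)+o(1)$, which gives (b).

If $|z|=1$, then $v_0=0$, so $E(\gamma_D)\le g_1(\lambda)+o(1)\le e_1+o(1)$. Furthermore $\beta(\gamma_D)=\rho^2y_\omega/|y_\omega|+o(1)$. Since $y_\omega\cdot\omega\ge D\ge|y_\omega|/3$, condition (c) follows. ∎

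Next we bound the energy on the whole family.

**Proposition 3.2.** *For $D$ large, $\max_{\mathcal C}E\circ\gamma_D<e_2$.*

*Proof.* It is enough to show that $E(\gamma_D(\lambda,z))<g_2(\lambda)$ on $\mathcal C$.

Suppose first that $\min\{a_0,a_1\}\le\frac12$. The function $t\mapsto\Phi_\lambda(tU_\lambda)$ is strictly increasing on $[0,1]$, so $\Phi_\lambda(v_0)+\Phi_\lambda(v_1)\le2m(\lambda)-c$. Then (3.2) gives the claim.

Suppose now that $a_0,a_1\ge\frac12$. Consider the cylinder of height $2$ and radius $\sqrt D$, centred at the midpoint of $y_0$ and $y_\omega$, whose axis passes through both. Its points are at distance at most $D+2$ from each centre. By (L1), $\underline v\ge c\varepsilon$ there. Hence (3.2) yields
$$E(\gamma_D)\le g_2(\lambda)+\big(C-cD^{\frac{N-1}2}\big)\varepsilon^2<g_2(\lambda)$$
for $D$ large, because $N\ge2$. ∎

The lower bound is the following.

**Proposition 3.3.** *There exists $b>e_1$ such that $\max_{\mathcal C}E\circ\eta\ge b$ for every admissible map $\eta$.*

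We postpone its proof and first draw the consequence we need. We use the min-max theorem with Morse index information [LS], [G, Chapter 10], which reads as follows. Let $F$ be a $C^2$ functional on a complete Hilbert manifold, satisfying the Palais–Smale condition and with Fredholm Hessians at its critical points. Consider the min-max value of $F$ over the continuous maps of a closed $d$-dimensional ball with fixed boundary values. If it exceeds the maximum of $F$ on the boundary, then it is attained at a critical point of Morse index at most $d$.

**Theorem 3.4.** *There exists $c^*<e_2$ such that, for all large $R$, equation (2.1) has a solution $(\lambda_R,u_R)$ which satisfies (2.2), $u_R\in S_R$ and $b\le E(u_R)\le c^*$.*

*Proof.* By Propositions 3.1 and 3.2 we can fix $D$ so that $\gamma=\gamma_D$ is admissible and
$$\max_{\partial\mathcal C}E\circ\gamma<b,\qquad c^*:=\max_{\mathcal C}E\circ\gamma<e_2 .$$
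These are strict inequalities on a compact family. They persist if we multiply $\gamma$ by a cut-off function equal to $1$ on a large ball and normalize again. So we may assume $\gamma(\mathcal C)\subset S_{R_0}$ for some $R_0$.

Take $T\ge T_0$ with $G\le T$ on $\gamma(\mathcal C)$, so that $\tilde E=E$ on this set. For $R\ge\max\{R_0,R_1\}$ define
$$\Gamma_R=\{\eta\in C(\mathcal C,S_R):\ \eta=\gamma\text{ on }\partial\mathcal C\},\qquad c_R=\inf_{\eta\in\Gamma_R}\max_{\mathcal C}\tilde E\circ\eta .$$
Every $\eta\in\Gamma_R$ is admissible, and $\tilde E\ge E$. Hence Proposition 3.3 gives
$$\max_{\partial\mathcal C}\tilde E\circ\gamma<b\le c_R\le c^* .$$
Thus $\tilde E|_{S_R}$ has a critical point at level $c_R>0$ with Morse index at most $N+1$. We conclude by Proposition 2.2. ∎

### 3.1. Proof of Proposition 3.3

Following [DPR], let $\Xi$ be the class of compact connected sets $\Sigma\subset S$ such that $\beta=0$ on $\Sigma$, and $\Sigma$ contains functions $u_-,u_+$ with
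$$\|\nabla u_-\|_2^2<2e_1,\qquad E(u_+)<0 .$$
We set $b=\inf_{\Sigma\in\Xi}\max_\Sigma E$. The proposition follows from the next two lemmas.

**Lemma 3.5.** *If $\eta$ is admissible, then $\eta(\mathcal C)$ contains a set $\Sigma\in\Xi$.*

*Proof.* Let $\psi_\lambda(z)=\beta(\eta(\lambda,z))$. By (c), $\psi_\lambda$ does not vanish on $\partial B_1$ and $\deg(\psi_\lambda,B_1,0)=1$ for all $\lambda\in[\lambda_-,\lambda_+]$. By the Leray–Schauder continuation theorem [LSc, M], the set $\{(\lambda,z):\psi_\lambda(z)=0\}$ contains a compact connected set $\Upsilon$ which meets both $\{\lambda=\lambda_-\}$ and $\{\lambda=\lambda_+\}$. By (a) and (b), $\Sigma=\eta(\Upsilon)$ belongs to $\Xi$. ∎

**Lemma 3.6.** *We have $b>e_1$.*

*Proof.* Let $\Sigma\in\Xi$. By (2.5), $P(u_-)>0$. Also $P(u_+)<0$, because $E(u_+)<0$ and $q>2$. So $\Sigma$ contains some $u$ with $P(u)=0$, and (2.5) gives
$$E(u)=\Big(\frac12-\frac1q\Big)\|\nabla u\|_2^2\ge e_1 .$$

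If $b=e_1$, we thus find $u_n\in S$ with $P(u_n)=0$, $\beta(u_n)=0$ and $E(u_n)\to e_1$. Then $\|\nabla u_n\|_2\to\|\nabla Z\|_2$ and $G(u_n)\to G(Z)$. By (L3), $u_n-Z(\cdot-y_n)\to0$ in $H^1$ along a subsequence.

If $|y_n|\to\infty$, then $|\beta(u_n)|\to\rho^2$, a contradiction. Otherwise a translate of $Z$ vanishes on $K$, which is impossible as well. ∎

## 4. Asymptotic behavior

We now let the radius tend to infinity. Take $R_n\to\infty$, and write $(\lambda_n,u_n)$ for the solutions of Theorem 3.4. By (2.2), along a subsequence,
$$\lambda_n\to\lambda\ge0,\qquad E(u_n)\to\bar c\in(e_1,e_2),$$
and $u_n\to u$ weakly in $H^1_0(\Omega)$, locally uniformly, and in $H^1_{loc}$.

The limit solves $-\Delta u+\lambda u=(u^+)^{p-1}$ in $\Omega$, and $\|u\|_2\le\rho$. Testing with $u^-$ shows that $u\ge0$. So either $u=0$ or $u>0$ in $\Omega$. If $\lambda>0$, then in the same way $u_n>0$ in $\Omega_{R_n}$ for large $n$.

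**Lemma 4.1.** *Suppose that $|y_n|\to\infty$ and $u_n(y_n)\ge c>0$. Then $\lambda>0$, and a subsequence of $u_n(\cdot+y_n)$ converges in $C^1_{loc}$ to a translate of $U_\lambda$.*

*Proof.* By (2.2), a subsequence converges locally uniformly to a bounded function $v\in H^1(\mathbb R^N)$ with $v(0)\ge c$. It solves $-\Delta v+\lambda v=(v^+)^{p-1}$ either in $\mathbb R^N$, or in a half-space outside of which it vanishes. As above, $v$ is positive there. By (L2) the domain is $\mathbb R^N$ and $\lambda>0$. We conclude by (L1) and interior estimates. ∎

We also need a bound on the tails. Let $\lambda>0$ and $n$ be large. Suppose that $\phi$ is bounded and Lipschitz, and that $u_n^{p-2}\le\lambda/2$ wherever $\phi\neq0$. Testing (2.1) with $\phi^2u_n$ gives
$$\int|\nabla(\phi u_n)|^2+\frac\lambda4\int\phi^2u_n^2\le\int u_n^2|\nabla\phi|^2\le\rho^2\|\nabla\phi\|_\infty^2. \tag{4.1}$$

**Proposition 4.2.** *The limit $u$ is not zero.*

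*Proof.* From the equation,
$$\Big(\frac12-\frac1p\Big)\int(u_n^+)^p=E(u_n)+\frac{\lambda_n}2\rho^2\ge e_1$$
for large $n$. Since $\|u_n\|_2=\rho$, it follows that $\max u_n\ge c>0$. Assume that $u=0$. Then the maximum points diverge, and Lemma 4.1 gives $\lambda>0$.

Consider families of sequences $y_n^1,\dots,y_n^k$, defined along some subsequence, such that
$$u_n(y_n^i)^{p-2}\ge\lambda/2,\qquad |y_n^i-y_n^j|\to\infty\quad(i\ne j).$$
There is one with $k=1$, by (4.1) with $\phi=1$. Each $y_n^i$ diverges because $u=0$. So, by Lemma 4.1, we may assume that each $u_n(\cdot+y_n^i)$ converges to a translate of $U_\lambda$. In particular $k\|U_\lambda\|_2^2\le\rho^2$, and we can choose a family with $k$ maximal.

Put $d_n(x)=\min_i|x-y_n^i|$. By maximality, there is $r_1$ such that $u_n^{p-2}<\lambda/2$ where $d_n\ge r_1$, for large $n$. For $r\ge r_1$ apply (4.1) with $\phi=\min\{1,(d_n-r)^+/r\}$. It shows that the $H^1$ norm of $u_n$ on $\{d_n>2r\}$ is at most $C/r$.

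Letting first $n\to\infty$ and then $r\to\infty$, we get
$$\rho^2=k\|U_\lambda\|_2^2,\qquad \bar c=kE(U_\lambda).$$
Hence $\bar c=e_k$. This contradicts $e_1<\bar c<e_2$, since $e_k$ increases with $k$. ∎

It remains to exclude that part of the mass escapes while the rest stays near the obstacle. No information on the energy level is used for this.

**Proposition 4.3.** *If $\lambda>0$, then $u_n\to u$ strongly in $H^1_0(\Omega)$.*

*Proof.* We begin with an observation. If $u_n\ge\delta>0$ on a segment of length $L$, then by (2.2) we have $u_n\ge\delta/2$ on a tube of radius $c\delta$ around it. Therefore $\rho^2\ge cL\delta^{N+1}$. So for each $\delta>0$ there is $L(\delta)$, independent of $n$, such that
$$\text{every segment of length }L(\delta)\text{ contains a point where }u_n<\delta. \tag{4.2}$$

By Proposition 4.2, $u>0$ in $\Omega$. Hence there is $\delta_0>0$ such that
$$u_n\ge\delta_0\quad\text{on }\partial B_{r_0},\ \text{ for large }n. \tag{4.3}$$
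Set $s_0=r_0+L(\delta_0)+1$.

**Step 1.** *For large $n$ and every unit vector $\nu$, the function $u_n$ is non-increasing in the direction $\nu$ in $\{x\cdot\nu\ge s_0\}$.*

Fix $n$, write $R=R_n>s_0$, and choose coordinates so that $x\cdot\nu=x_1$. For $r_0<s<R$ let $x^s=(2s-x_1,x_2,\dots,x_N)$ and
$$A_s=\{x:\ x_1<s,\ |x^s|<R,\ |x|>r_0\},\qquad w_s(x)=u_n(x)-u_n(x^s).$$
Thus $A_s$ is the reflected cap with $\overline{B_{r_0}}$ removed. If $x\in A_s$, then $|x|<|x^s|$, so both $x$ and $x^s$ belong to $\Omega_R$. Therefore
$$-\Delta w_s+c_s(x)w_s=0\quad\text{in }A_s,$$
with $c_s$ bounded uniformly in $s$. The boundary of $A_s$ has three parts:

- On $\{x_1=s\}$ we have $w_s=0$.
- On $\{|x^s|=R,\ x_1<s\}$ we have $w_s=u_n>0$.
- On $\partial B_{r_0}$ we have $w_s>0$, by (4.3), provided that
$$u_n(x^s)<\delta_0\quad\text{for all }x\in\partial B_{r_0}. \tag{4.4}$$

We use the maximum principle in sets of small measure [BN]: a solution of this linear equation in an open set of sufficiently small measure is nonnegative if it is nonnegative on the boundary.

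For $s$ close to $R$, the set $A_s$ has small measure and the third part of its boundary is empty. So $w_s\ge0$ in $A_s$. Define
$$\bar s=\inf\{s\in(s_0,R):\ w_t\ge0\text{ in }A_t\ \text{ for all }t\in[s,R)\}.$$
For $t\in[\bar s,R)$ we have $w_t\ge0$ in $A_t$, and so $\partial_1u_n\le0$ on $\{x_1=t\}\cap B_R$. Thus $u_n$ is non-increasing in $x_1$ in $\{x_1\ge\bar s\}$, and we only have to show that $\bar s=s_0$.

Suppose that $\bar s>s_0$. Let $s\in[\bar s-\frac12,\bar s]$ and $|x|=r_0$. The first coordinate of $x^s$ is at least
$$2\bar s-1-r_0\ge\bar s+L(\delta_0).$$
If $u_n(x^s)\ge\delta_0$, the monotonicity just obtained would give $u_n\ge\delta_0$ on the segment from $x^s-L(\delta_0)\nu$ to $x^s$. This contradicts (4.2). Hence (4.4) holds, and $w_s\ge0$ on $\partial A_s$ for all such $s$.

Starting at any point of $A_{\bar s}$ and moving in the direction $-\nu$, we first meet the boundary on its second or third part, where $w_{\bar s}>0$. So $w_{\bar s}$ does not vanish identically on any component of $A_{\bar s}$. By the strong maximum principle, $w_{\bar s}>0$ in $A_{\bar s}$.

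Choose a compact set $F\subset A_{\bar s}$ such that $A_{\bar s}\setminus F$ has small measure. For $s<\bar s$ close to $\bar s$ we have $F\subset A_s$ and $w_s>0$ on $F$, and $A_s\setminus F$ still has small measure. Then $w_s\ge0$ in $A_s$, which contradicts the definition of $\bar s$.

**Step 2.** *Conclusion.*

Let $\delta=(\lambda/2)^{1/(p-2)}$ and $|x|\ge s_0+L(\delta)$. Step 1 with $\nu=x/|x|$, together with (4.2), gives $u_n(x)<\delta$.

For $r\ge s_0+L(\delta)$ we may therefore apply (4.1) with $\phi=\min\{1,(|x|-r)^+/r\}$. The $H^1$ norm of $u_n$ outside $B_{2r}$ is then at most $C/r$, uniformly in $n$. Together with the convergence in $H^1_{loc}$, this proves the proposition. ∎

*Proof of Theorem 1.2.* By Proposition 4.2, $u>0$ in $\Omega$. If $\lambda>0$, Proposition 4.3 gives $\|u\|_2=\rho$ and $E(u)=\bar c\in(e_1,e_2)$, which is the first alternative. If $\lambda=0$, then $u$ is as in the second one.

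Suppose that $\lambda=0$ and $\rho\le1$. By Proposition 2.1(i), $\|u\|_\infty\le C$ with $C$ independent of $\rho$. So $\|\nabla u\|_2^2=\|u\|_p^p\le C\rho^2$. By the Gagliardo–Nirenberg inequality,
$$\|\nabla u\|_2^2=\|u\|_p^p\le C\rho^{p-q}\|\nabla u\|_2^{q}\le C\rho^{p-2}\|\nabla u\|_2^2 .$$
This is impossible for small $\rho$. ∎

*Proof of Theorem 1.1.* By Theorem 1.2, it is enough to exclude positive solutions $u\in H^1_0(\Omega)$ of $-\Delta u=u^{p-1}$.

Assume (Ω1); the following argument is well known, compare [I]. The function $|x|^{-N/2}$ is subharmonic away from the origin when $N\le4$, while $u$ is positive and superharmonic. The maximum principle gives $u\ge c|x|^{-N/2}$ outside $B_{r_0}$. This contradicts $u\in L^2$.

Assume (Ω2), and place the origin so that $K$ is star-shaped with respect to it. Then $x\cdot\mathbf n\le0$ on $\partial\Omega$, where $\mathbf n$ is the outer normal of $\Omega$. The Pohozaev identity and $\|\nabla u\|_2^2=\|u\|_p^p$ give
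$$\Big(\frac{N-2}2-\frac Np\Big)\int_\Omega u^p=-\frac12\int_{\partial\Omega}|\nabla u|^2\,x\cdot \mathbf n\ge0 .$$
The left-hand side is negative because $p<2^*$, a contradiction. ∎

## 5. Appendix

Here we prove Proposition 2.1 and then comment on our hypotheses. Part (i) is the blow-up argument of [GS]. Part (ii) is related to the estimates in [EP, PV], and uses test functions of the type employed in [F].

*Proof of Proposition 2.1.* (i) Since $\lambda\ge-1$, the function $u^-$ satisfies $-\Delta u^-\le u^-$ weakly in $\mathbb R^N$. The local estimate for subsolutions gives $\|u^-\|_\infty\le C\rho$.

If (i) fails, there are solutions $(\lambda_n,u_n)$ whose maxima $M_n=u_n(x_n)$ satisfy $M_n^{p-2}/(1+|\lambda_n|)\to\infty$. The functions
$$v_n(x)=M_n^{-1}u_n\big(x_n+M_n^{-(p-2)/2}x\big)$$
satisfy $-o(1)\le v_n\le1=v_n(0)$. The boundaries $\partial\Omega_R$ are uniformly smooth, so a subsequence converges to a bounded positive solution of $-\Delta v=v^{p-1}$, either in $\mathbb R^N$ or in a half-space with zero boundary values. This contradicts (L2).

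(ii) Now $u\ge0$. The function $v(x)=\lambda^{-1/(p-2)}u(x/\sqrt\lambda)$ solves $-\Delta v+v=v^{p-1}$ in $\sqrt\lambda\,\Omega_R$ and has the same index as $u$. We still write $Q$ for its quadratic form. By (i) and elliptic estimates, $v+|\nabla v|\le C$.

Let $A=\{v^{p-2}\ge\frac12\}$. For $y\in A$ we have $\int_{B(y,1)}v^p\ge c$. Given $r\ge2$, take a cut-off function $\psi\ge0$ supported in $B(y,r)$, with $\psi=1$ in $B(y,r/2)$ and $|\nabla\psi|\le4/r$. Put
$$\ell=\frac p{p-2},\qquad X=\int v^p\psi^{2\ell}\ge c .$$
By the equation and Hölder's inequality,
$$Q(v\psi^\ell)=\ell^2\int v^2\psi^{2\ell-2}|\nabla\psi|^2-(p-2)X\le \ell^2X^{2/p}\Big(\int|\nabla\psi|^{2\ell}\Big)^{1/\ell}-(p-2)X .$$
Since $\int|\nabla\psi|^{2\ell}\le Cr^{-2\sigma}$ and $X\ge c$, the right-hand side is negative for a fixed large $r$, independent of $u$ and $y$.

Functions with disjoint supports are orthogonal for $Q$. So $A$ contains at most $N+3$ points at mutual distance at least $2r$, and consequently $|A|\le C$. Then
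$$\int v^2\le\int v^p\le\frac12\int v^2+C .$$
Hence $\|u\|_2^2=\lambda^{\sigma-1}\|v\|_2^2\le C\lambda^{\sigma-1}$. ∎

**1. Conditions (Ω1) and (Ω2).** These conditions serve only to rule out $\lambda=0$. For $N\ge5$ and an obstacle which is not star-shaped, Theorem 1.2 covers small masses and [AM] covers large ones. For the intermediate masses we obtain only the alternative of Theorem 1.2, and we do not know whether (1.1) is always solvable.

**2. Repulsive potentials.** Under (Ω1), the same proof applies to $-\Delta+V$, for any bounded $V\ge0$ with compact support. Take $r_0$ so that $B_{r_0}$ also contains the support of $V$, and add $\frac12\int Vu^2$ to the energy. This does not change the energy of $\gamma$ and does not decrease it elsewhere, so the bounds $b\le c_R\le c^*$ persist.

In Propositions 2.1 and 2.2 and in (4.1), the new term has a favourable sign, cancels, or disappears after blow-up. In Proposition 4.2 it tends to zero. Finally, $V$ vanishes on the sets $A_s$, on their reflections, and in the region where we compare $u$ with $|x|^{-N/2}$.
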